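\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ulim}{\lim\nolimits^{\omega}}
\newcommand{\gcon}{\operatorname{Con}^\omega(G,d)}
\newcommand{\hcon}{\operatorname{Con}^\omega(H,d)}

\begin{document}
\title{A short proof of Gromov's dichotomy for HNN extensions and amalgamated products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kent proved that if a group splits over an undistorted subgroup with simply connected asymptotic cones, then each of its own cones is simply connected or has uncountable fundamental group. We give a short, self-contained proof. The same argument yields this dichotomy for every cone of a multiple HNN extension of a free group, where Kent obtained a weaker statement. We also reprove his theorem on cones with cut-points.
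\end{abstract}

\tableofcontents

\section{Introduction}

The study of fundamental groups of asymptotic cones goes back to Gromov, who related them to Dehn functions \cite[Section 5.F]{Gromov}. One of his questions was whether such a fundamental group can be nontrivial and still countable. We say that a cone satisfies \emph{Gromov's dichotomy} if it is simply connected or has uncountable fundamental group. The first alternative holds for groups with quadratic Dehn function (Papasoglu, \cite{Pap}). The second holds for Sol and for $BS(1,2)$ (Burillo, \cite{Burillo}), and for the real triangulable Lie groups with the SOL obstruction (Velut, \cite{Velut}).

Any countable group embeds in the fundamental group of a cone of some finitely generated group \cite{EO,DS}, and Olshanskii, Osin and Sapir found a cone with fundamental group $\Z$ \cite{OOS}. So the dichotomy needs hypotheses. Kent \cite{Kent} established it, or a variant of it, in three settings, and we give short proofs in all three. The first is that of cut-points.

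\begin{thm*}[\ref{cutpoint}]
If an asymptotic cone of a finitely generated group has a cut-point and is not simply connected, then its fundamental group contains a free group of rank continuum.
\end{thm*}

This covers all cones of a constricted group, and at least one cone of any group that is not wide. The other two settings rest on a general fact about cones.

\begin{prop*}[\ref{small}]
If an asymptotic cone of a finitely generated group has countable fundamental group, then all its loops of sufficiently small diameter are null-homotopic.
\end{prop*}

Conner and Kent \cite{CK} derived from the same hypothesis a property called coarse loop divisibility, which also follows from this conclusion.

Kent's main theorem concerns splittings over \emph{prairie groups}, the groups having only simply connected asymptotic cones. We need simple connectivity only for the one cone of the subgroup taken at the given scale.

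\begin{thm*}[\ref{main}]
Let the finitely generated group $G$ be an HNN extension with associated subgroup $H$, or an amalgam $A*_HB$ with $A\ne H\ne B$. Let $H$ be finitely generated and quasi-isometrically embedded in $G$. If $\hcon$ is simply connected, then $\gcon$ satisfies Gromov's dichotomy. In particular, if $H$ is a prairie group, then every asymptotic cone of $G$ satisfies it.
\end{thm*}

For a multiple HNN extension of a free group, Kent showed that if some cone is not simply connected, then some cone, possibly a different one, has uncountable fundamental group. No change of cone is necessary.

\begin{thm*}[\ref{free}]
Let $G$ be a multiple HNN extension of a free group of finite rank, with finitely many stable letters and finitely generated associated subgroups. Then every asymptotic cone of $G$ satisfies Gromov's dichotomy.
\end{thm*}

The last two theorems have a common proof. Suppose the fundamental group is countable, and slide a loop along the axis of a hyperbolic element of the Bass--Serre tree. Two of its uncountably many positions are homotopic. Repeating that homotopy carries the loop across the limit $W$ of an edge group, so the loop is homotopic to one near $W$. Since small loops are trivial, it then suffices to contract finite polygons with vertices in $W$.

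The plan of cutting a homotopy between two translates of a loop along $W$ is Kent's. To carry it out he constructs large families of pairwise separated translates, and he extends maps over planar domains with wild boundary by an infinite dyadic subdivision. The extension needs uniform local simple connectivity of the cones of prairie groups, which comes from the theory of loop division \cite{Gromov,Pap,CK}. For free groups he develops a surgery on partitioned van Kampen diagrams, and he treats mapping tori separately by the Bridson--Groves theorem \cite{BG}. None of these steps is needed here.

Several other ideas are borrowed. The infinite concatenations in Proposition~\ref{small} come from the work of Shelah \cite{Shelah} and Pawlikowski \cite{Paw} on Peano continua; see also \cite{CC}. The measure argument there combines the classical proof that analytic sets are measurable with Steinhaus's density argument. Those methods require separability, which we replace by the countable saturation of ultralimits (Lemma~\ref{limit}); Kent uses the same diagonal construction to embed limits of finite sets in a cone. Lemma~\ref{segments} is a form of the linear isodiametric bound of Olshanskii and Sapir \cite{OS}, as corrected in \cite{Kent}, and contracting loops with a median is a familiar device. The proof of Theorem~\ref{cutpoint} is in the spirit of the tree-graded spaces of \cite{DS}.

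\subsection{Definitions}

Throughout, $G$ is a group with a finite symmetric generating set $S$, word length $|\cdot|$ and left-invariant word metric $\dist$. We fix a non-principal ultrafilter $\omega$ on $\N$ and positive numbers $d=(d_n)$ with $\ulim d_n=\infty$.

\begin{defn}
A sequence $(x_n)$ in $G$ is \emph{admissible} if $\ulim |x_n|/d_n<\infty$. The \emph{asymptotic cone} $X=\gcon$ is the set of admissible sequences with the distance $\ulim\dist(x_n,y_n)/d_n$, where sequences at distance zero are identified. The constant sequence $1$ gives the base point $o$. For a subgroup $H$, we write $\ulim H$ for the set of points represented by sequences in $H$.
\end{defn}

We use only the following standard properties of cones (see \cite[Section 3]{DS}). The space $X$ is complete and geodesic, and it contains a bi-infinite geodesic unless it is a point. The group of admissible sequences acts on $X$ transitively and isometrically by left multiplication. Lipschitz maps induce Lipschitz maps of cones, and quasi-isometric embeddings induce bi-Lipschitz embeddings.

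\begin{defn}
For $W\subset X$ and $\delta>0$, a \emph{$\delta$-polygon on $W$} is a loop made of finitely many geodesics of $X$, each of length at most $\delta$ and with endpoints in $W$.
\end{defn}

\section{Small loops and cut-points in asymptotic cones}

Let $\D$ be the closed unit disc. Although $X$ need not be locally compact, the following substitute for the Arzel\`a--Ascoli theorem holds.

\begin{lem}\label{limit}
Let $f_k\colon\D\to X$ be an equicontinuous sequence of maps whose restrictions to $\partial\D$ converge pointwise to a loop $\beta$. Then $\beta$ is null-homotopic.
\end{lem}

\begin{proof}
Let $Q=\{q_1,q_2,\dots\}$ be dense in $\D$, with $Q\cap\partial\D$ dense in $\partial\D$. Let $P_k$ be the finite set of points $f_k(q_i)$ and, when $q_i\in\partial\D$, $\beta(q_i)$, for $i\le k$. Fix a representative $(x[n])_n$ of each $x\in\bigcup_kP_k$. The set
\[
A_k=\bigl\{n : \bigl|\dist(x[n],y[n])/d_n-\dist(x,y)\bigr|\le 1/k\text{ for all }x,y\in P_k\bigr\}
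\]
belongs to $\omega$. Let $k(n)$ be the largest $k\le n$ with $n\in A_k$, or $1$ if there is none. Then $\ulim k(n)=\infty$. For $q\in Q$ put $f(q)=\bigl(f_{k(n)}(q)[n]\bigr)_n$. For $q,q'\in Q$ and $p\in Q\cap\partial\D$ we get
\begin{align*}
\dist\bigl(f(q),\beta(p)\bigr)&=\ulim\dist\bigl(f_{k(n)}(q),\beta(p)\bigr),\\
\dist\bigl(f(q),f(q')\bigr)&=\ulim\dist\bigl(f_{k(n)}(q),f_{k(n)}(q')\bigr).
\end{align*}
By equicontinuity the sets $f_k(\D)$ have bounded diameters. So the first limit is finite, and $f(q)$ is a point of $X$. Taking $q=p$ gives $f(p)=\beta(p)$. The second identity shows that $f$ is uniformly continuous on $Q$. As $X$ is complete, $f$ extends to a disc bounded by $\beta$.
\end{proof}

\begin{prop}\label{small}
If $\pi_1(X)$ is countable, then there is $\epsilon>0$ such that every loop in $X$ of diameter at most $\epsilon$ is null-homotopic.
\end{prop}

\begin{proof}
Suppose not. By homogeneity there are essential loops $\gamma_1,\gamma_2,\dots$ based at $o$ with diameters tending to $0$. For $a\in\{0,1\}^\N$, let $\gamma_a\colon[0,1]\to X$ run through $\gamma_i$ on $[2^{-i},2^{1-i}]$ whenever $a_i=1$, and equal $o$ elsewhere. This loop depends continuously on $a$ in the uniform metric. Cancellation in $\pi_1(X,o)$ gives
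\begin{equation}\label{flip}
[\gamma_a]\ne[\gamma_b]\quad\text{if $a$ and $b$ differ in exactly one coordinate.}
\end{equation}

Let $\mu$ be the fair coin-tossing measure on $\{0,1\}^\N$ and $\mu^*$ its outer measure. By countability there is a loop $\beta$ such that $E=\{a:[\gamma_a]=[\beta]\}$ has $\mu^*(E)>0$. For each $a\in E$ choose a disc $f_a\colon\D\to X$ bounded by $\gamma_a*\overline\beta$. Put $E_0=E$ and
\[
E_k=\bigl\{a\in E_{k-1}:\dist\bigl(f_a(p),f_a(q)\bigr)\le 1/k\text{ whenever }|p-q|\le\delta_k\bigr\}.
\]
Each $f_a$ is uniformly continuous, so $E_k$ increases to $E_{k-1}$ as $\delta_k$ decreases to $0$. Outer measure is continuous along increasing sequences of sets. We can therefore choose $\delta_1,\delta_2,\dots>0$ in turn so that $\mu^*(E_k)>\mu^*(E)/2$ for all $k$. The compact set $K=\bigcap_k\overline{E_k}$ then has positive measure. Any $a\in K$ is a limit of points $a^k\in E_k$. The discs $f_{a^k}$ are equicontinuous, so $\gamma_a*\overline\beta$ is null-homotopic by Lemma~\ref{limit}. Thus $K\subset E$.

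Let $K_i$ be the set of sequences that agree with some element of $K$ in all coordinates before the $i$th. These sets decrease to $K$, so $\mu(K_i)<2\mu(K)$ for some $i$. Switching the $i$th coordinate preserves both $\mu$ and $K_i$. Hence $K$ meets its image under this switch, contradicting \eqref{flip}.
\end{proof}

The next theorem is independent of the rest of the paper.

\begin{thm}\label{cutpoint}
If $X$ has a cut-point and is not simply connected, then $\pi_1(X)$ contains a free group of rank continuum.
\end{thm}

\begin{proof}
By homogeneity every $z\in X$ is a cut-point. Each component $C$ of $X\setminus\{z\}$ is open and has path-connected closure $C\cup\{z\}$. It is unbounded, since it contains half of a bi-infinite geodesic through any of its points. So $C$ contains an essential loop: translate one until its base point lies in $C$, at a distance from $z$ greater than its diameter.

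Since $X$ is not an $\R$-tree, it contains an embedded circle $J$. For $z\in J$, choose a component $C_z$ of $X\setminus\{z\}$ that misses the connected set $J\setminus\{z\}$. The closures $\overline{C_z}$ are pairwise disjoint. Indeed, for $z'\neq z$ the connected set $\overline{C_{z'}}$ avoids $z$ and meets $J\setminus\{z\}$, so it misses $C_z$.

Fix an arc $I\subset J$, and let $Z\subset I$ be finite. By Tietze's theorem, the closed set $X\setminus\bigcup_{z\in Z}C_z$ retracts onto $I$. Extending by the identity gives a retraction of $X$ onto $Y=I\cup\bigcup_{z\in Z}\overline{C_z}$, so $\pi_1(Y)$ injects into $\pi_1(X)$. Van Kampen's theorem, applied along the open arcs between the points of $Z$, shows that $\pi_1(Y)$ is the free product of the groups $\pi_1(\overline{C_z})$, with base points joined along $I$. As $Z$ was arbitrary, $\pi_1(X)$ contains the free product of the nontrivial groups $\pi_1(\overline{C_z})$ over all $z\in I$. Group the factors in pairs and take an element of infinite order in the free product of each pair. These elements freely generate the required subgroup.
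\end{proof}

\section{Splittings over quasi-isometrically embedded subgroups}\label{splittings}

In this section $G$ acts without inversions on a simplicial tree $T$. We assume that some $g\in G$ acts as a nontrivial translation along a line in $T$, and we let $H$ be the stabilizer of an edge on that line.

The Bass--Serre tree \cite{Serre} of each splitting in the introduction provides such data, with $H$ an associated subgroup. For a single or multiple HNN extension, take $g$ to be a stable letter. For $A*_HB$, take $g=ab$ with $a\in A\setminus H$ and $b\in B\setminus H$.

\begin{lem}\label{signed}
There are a Lipschitz function $\sigma\colon G\to\R$ and a constant $c>0$ such that $|\sigma(x)|=\dist(x,H)$ for all $x\in G$, and $\sigma(g^m)\ge cm$, $\sigma(g^{-m})\le-cm$ for all $m>0$.
\end{lem}

\begin{proof}
Let $v$ be the midpoint of the chosen edge. For $m>0$, the points $g^mv$ lie in one component $T^+$ of $T\setminus\{v\}$ and the points $g^{-m}v$ lie in the other. Put $\sigma(x)=\dist(x,H)$ if $xv\in T^+$, and $\sigma(x)=-\dist(x,H)$ otherwise.

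Let $x\in G$ and $s\in S$. If $v\notin[xv,xsv]$, then $|\sigma(x)-\sigma(xs)|\le1$. Otherwise $x^{-1}v$ is one of the finitely many edge midpoints on the segments $[v,sv]$, $s\in S$. The point $x^{-1}v$ determines the coset $Hx$, and hence $\dist(x,H)$. So in this case $|\sigma(x)|$ and $|\sigma(xs)|$ are uniformly bounded. Thus $\sigma$ is Lipschitz.

Finally, $x\mapsto xv$ is $C$-Lipschitz for some $C$ and sends $H$ to $v$. Hence $m\le\dist_T(g^{\pm m}v,v)\le C\dist(g^{\pm m},H)$, and we take $c=1/C$.
\end{proof}

\begin{prop}\label{criterion}
Let $W=\ulim H$. Suppose that $\pi_1(X)$ is countable and that, for some $\delta>0$, every $\delta$-polygon on $W$ is null-homotopic in $X$. Then $X$ is simply connected.
\end{prop}

\begin{proof}
Shrinking $\delta$, we may assume by Proposition~\ref{small} that loops of diameter at most $2\delta$ are null-homotopic. Let $\gamma$ be any loop in $X$.

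For $s\in\R$, let $u_s$ be the admissible sequence $(g^{\lfloor sd_n\rfloor})_n$. There are only countably many free homotopy classes of loops, so $u_s\gamma$ and $u_{s'}\gamma$ are freely homotopic for some $s>s'$. Put $u=u_{s'}^{-1}u_s$. Then $u=(g^{m_n})$ with $\ulim m_n/d_n=s-s'>0$, and $u\gamma$ is freely homotopic to $\gamma$. Translating this homotopy by powers of $u$ shows that $u^k\gamma$ is freely homotopic to $\gamma$ for every $k\in\Z$.

Lemma~\ref{signed} gives a Lipschitz function $\sigma\colon X\to\R$, defined by $(x_n)\mapsto\ulim\sigma(x_n)/d_n$. It satisfies $|\sigma(x)|=\dist(x,W)$, and $\sigma(u^ko)\to\pm\infty$ as $k\to\pm\infty$. The loop $u^k\gamma$ stays within a fixed distance of $u^ko$. So for large $k$ we have $\sigma>\delta$ on $u^k\gamma$ and $\sigma<-\delta$ on $u^{-k}\gamma$.

Let $h\colon\mathbb A\to X$ be a homotopy between these two loops, where $\mathbb A$ is an annulus. By Sard's theorem there is a smooth $\psi\colon\mathbb A\to\R$ with $|\psi-\sigma\circ h|<\delta/3$ and with $0$ as a regular value. Then $\psi^{-1}(0)$ is a finite disjoint union of circles separating the two boundary components. These circles cannot all bound discs, since removing finitely many disjoint discs leaves $\mathbb A$ connected. So one of them is parallel to the boundary. Restricting $h$ to it gives a loop $\beta$, freely homotopic to $\gamma$, whose points are at distance less than $\delta/3$ from $W$.

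Cut $\beta$ into finitely many arcs of diameter at most $\delta/3$, and join each division point to $W$ by a geodesic of length less than $\delta/3$. Joining the new endpoints in cyclic order gives a $\delta$-polygon on $W$. It differs from $\beta$ by quadrilaterals of diameter at most $2\delta$, so it is freely homotopic to $\beta$. Hence $\gamma$ is null-homotopic.
\end{proof}

\begin{thm}\label{main}
Let $G$ be an HNN extension with associated subgroup $H$, or an amalgam $A*_HB$ with $A\ne H\ne B$. Let $H$ be finitely generated and quasi-isometrically embedded in $G$. If $\hcon$ is simply connected, then $\gcon$ is simply connected or has uncountable fundamental group.
\end{thm}

\begin{proof}
Assume that $\pi_1(X)$ is countable, and take $\epsilon$ from Proposition~\ref{small}. The set $W=\ulim H$ is a bi-Lipschitz copy of the geodesic space $\hcon$. So $W$ is simply connected, and for some $\lambda$ any $x,y\in W$ are joined in $W$ by a path of length at most $\lambda\dist(x,y)$. Let $\delta=\epsilon/(1+\lambda)$. Replacing each side of a $\delta$-polygon on $W$ by such a path changes it by loops of length at most $\epsilon$, and produces a loop in $W$. The polygon is therefore null-homotopic, and Proposition~\ref{criterion} applies.
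\end{proof}

\section{Multiple HNN extensions of free groups}

Let $F$ be free of finite rank, and let
\[
G=\langle F,t_1,\dots,t_l\mid t_i^{-1}ut_i=\varphi_i(u)\text{ for }u\in U_i\rangle,
\]
where $l\ge1$ and each $\varphi_i\colon U_i\to V_i$ is an isomorphism between finitely generated subgroups of $F$. Let $S$ consist of a basis of $F$, the stable letters, and their inverses. Write $U_\tau=U_i$ for $\tau=t_i$ and $U_\tau=V_i$ for $\tau=t_i^{-1}$. For $x,y\in F$, let $[x,y]$ be the set of vertices of the segment joining them in the Cayley tree of $F$. As before, $|\cdot|$ and $\dist$ refer to the metric of $G$.

The subgroup $F$ may be distorted, but its segments do not stray far from their endpoints.

\begin{lem}\label{segments}
There is $L\ge1$ such that $\dist(x,z)\le L\dist(x,y)$ for all $x,y\in F$ and $z\in[x,y]$.
\end{lem}

\begin{proof}
For $w\in F$ put $r(w)=\max\{|z|:z\in[1,w]\}$. We must show that $r(w)\le L|w|$. We first find $L\ge1$ such that
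\begin{equation}\label{pinch}
r(\tau^{-1}u\tau)\le r(u)+L\qquad\text{for all }\tau=t_i^{\pm1}\text{ and }u\in U_\tau.
\end{equation}
Let $K$ bound the $F$-lengths of finite generating sets of the groups $U_\tau$. Spelling $u$ in these generators gives a path in the tree, which must cover $[1,u]$. So the successive vertices of $[1,u]$ lie within $F$-distance $K$ of elements $1=u_0,u_1,\dots,u_m=u$ of $U_\tau$. Each $u_j^{-1}u_{j+1}$ belongs to the finite set of elements of $U_\tau$ of $F$-length at most $2K+1$. Hence consecutive elements $v_j=\tau^{-1}u_j\tau$ of $F$ are at $F$-distance at most some $M$ independent of $u$ and $\tau$. The segments $[v_j,v_{j+1}]$ cover $[1,\tau^{-1}u\tau]$, and $|v_j|\le|u_j|+2\le r(u)+K+2$. This proves \eqref{pinch} with $L=K+M+2$.

Now let $P$ be a word of length $n$ in $S$ representing $w\in F$. We prove $r(w)\le Ln$ by induction on $n$, the case $n\le1$ being clear. Suppose that $P=P_1P_2$, where $P_1,P_2$ are nonempty and represent $w_1,w_2\in F$. Then $[1,w]\subset[1,w_1]\cup w_1[1,w_2]$, so
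\[
r(w)\le\max\{r(w_1),\,|w_1|+r(w_2)\}\le Ln.
\]
If there is no such factorization, then $P$ begins with $\tau^{-1}$ for some $\tau=t_i^{\pm1}$. By Britton's lemma, successive pinches remove all stable letters from $P$. The pinch that removes the first letter exhibits a prefix $\tau^{-1}P'\tau$ in which $P'$ represents some $u\in U_\tau$. This prefix represents an element of $F$, so it is all of $P$. By \eqref{pinch} and induction, $r(w)\le L(n-2)+L\le Ln$.
\end{proof}

\begin{thm}\label{free}
Every asymptotic cone of $G$ is simply connected or has uncountable fundamental group.
\end{thm}

\begin{proof}
For $x,y,z\in F$, let $m(x,y,z)$ be their median in the Cayley tree of $F$, that is, the projection of $x$ to $[y,z]$. The projections of $x$ and $x'$ either coincide or both lie on $[x,x']$. So Lemma~\ref{segments} gives
\[
\dist\bigl(m(x,y,z),m(x',y,z)\bigr)\le2L\dist(x,x').
\]
Since $m$ is symmetric, it induces a symmetric map $m\colon Y^3\to Y$ on $Y=\ulim F$. This map is $2L$-Lipschitz in each variable and satisfies $m(x,x,y)=x$.

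Assume that $\pi_1(X)$ is countable, take $\epsilon$ from Proposition~\ref{small}, and put $\delta=\epsilon/(8L)$. Consider a $\delta$-polygon on $Y$ with vertices $x_0,x_1,\dots,x_k=x_0$. Divide the triangle $\{(s,t):0\le s\le t\le k\}$ into unit squares and half-squares by the integer grid, and send the vertex $(i,j)$ to $m(x_0,x_i,x_j)$. Then $(i,i)$ goes to $x_i$, while $(0,j)$ and $(i,k)$ go to $x_0$. Map the hypotenuse along the polygon, the other two sides to $x_0$, and the remaining edges to geodesics. The boundary of each cell becomes a loop of length at most $8L\delta=\epsilon$, so the map extends over the triangle.

Thus every $\delta$-polygon on $Y$ is null-homotopic. Since $\ulim U_1\subset Y$, Proposition~\ref{criterion} with $g=t_1$ and $H=U_1$ shows that $X$ is simply connected.
\end{proof}

\end{document}
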